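\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,cite}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{condition}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[thm]

\newcommand{\T}{\mathbb{T}}
\newcommand{\HF}{\mathbb{H}^{\mathrm{F}}}
\newcommand{\EH}{E_{\mathrm{H}}(N)}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}

\title{A short derivation of the Fr\"ohlich Hamiltonian\\ for the mean-field Bose polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
My\'sliwy and Seiringer proved that the energy levels of an impurity in a mean-field gas of $N$ bosons, up to excitation energy $\xi$, are given by a Fr\"ohlich Hamiltonian with an error $O(\xi^{3/2}N^{-1/2})$, and that the eigenvectors converge. We give a short, self-contained proof of both theorems. They follow from a single resolvent estimate, which also yields a rate for the eigenvectors.
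\end{abstract}

\section{Introduction and main results}

\subsection{The Bose polaron}

A foreign atom moving through a Bose--Einstein condensate emits and absorbs sound waves. The atom together with its cloud of phonons is called a \emph{Bose polaron}. It is often modeled by a Fr\"ohlich Hamiltonian, in which the atom couples linearly to the phonon field of Bogoliubov's theory \cite{Bog}; see \cite{GD} for the physical background.

For a gas without impurity, Bogoliubov's excitation spectrum was derived in the mean-field limit by Seiringer \cite{Se11}, and in more general settings in \cite{GS,LNSS,DN}. My\'sliwy and Seiringer \cite{MS} added the impurity and obtained the Fr\"ohlich Hamiltonian. Later work treats the dynamics \cite{LP,LPS} and the Gross--Pitaevskii regime \cite{LT}. Our purpose is to prove the two theorems of \cite{MS}, under the same assumptions and with the same error bound, by a simpler argument.

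\subsection{The gas with one impurity}

Let $\T^d$ be the unit torus, $d\geq1$, and let $\mathcal H_N$ be the space of symmetric functions in $L^2(\T^{dN})$, $N\geq 2$. The bosons have positions $x_1,\dots,x_N$, and the impurity has position $R$ and mass $M>0$. On $L^2(\T^d)\otimes\mathcal H_N$ we study
\begin{equation}\label{ham}
H_N=-\frac{\triangle_R}{2M}-\sum_{j=1}^N\triangle_{x_j}
+\frac1{N-1}\sum_{j<k}v(x_j-x_k)+\frac1{\sqrt N}\sum_{j=1}^N w(x_j-R).
\end{equation}
Fourier coefficients are written $f_p=\int_{\T^d}f(x)e^{-ipx}dx$, with $p\in(2\pi\mathbb Z)^d$.

\begin{condition}\label{assum}
The functions $v,w:\T^d\to\mathbb R$ are measurable, bounded and even, and $v_p\geq0$ for all $p$.
\end{condition}

The Fej\'er means of $v$ at the origin are at most $\|v\|_\infty$ and increase to $\sum_p v_p$. Hence
\begin{equation}\label{summable}
\sum_p v_p\leq\|v\|_\infty,\qquad v(x)=\sum_p v_p\cos(px)\quad\text{almost everywhere}.
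\end{equation}
The energy of the constant wave function is the Hartree energy $\EH=\frac N2v_0+\sqrt N w_0$.

\subsubsection{The Fr\"ohlich Hamiltonian}

Let $\mathcal Q$ be the projection onto the functions of mean zero in $L^2(\T^d)$, and let $\mathcal F_+$ be the bosonic Fock space over its range. On $\fH=L^2(\T^d)\otimes\mathcal F_+$ we have the number of excitations and the kinetic energy,
\[
N_+=\sum_{p\neq0}a_p^\dagger a_p,\qquad K=-\frac{\triangle_R}{2M}+\sum_{p\neq0}p^2a_p^\dagger a_p\ \geq\ 4\pi^2N_+ .
\]
We write $\fH_n$ for the sector $N_+=n$, and $\cD$ for the vectors in the domain of $K$ that have components in only finitely many sectors. The Fr\"ohlich Hamiltonian is
\begin{equation}\label{fro}
\HF=K+\sum_{p\neq0}v_p\Big(a_p^\dagger a_p+\tfrac12a_p^\dagger a_{-p}^\dagger+\tfrac12a_pa_{-p}\Big)
+\sum_{p\neq0}w_pe^{-ipR}\big(a_p^\dagger+a_{-p}\big).
\end{equation}
It is bounded below on $\cD$ (see Lemma~\ref{apriori}), and we take its Friedrichs extension.

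To recognize the usual polaron model, put $\omega_p=\sqrt{|p|^4+2p^2v_p}$ and $b_p=\alpha_pa_p+\beta_pa_{-p}^\dagger$, where $\alpha_p\pm\beta_p=(\omega_p/p^2)^{\pm1/2}$. Then \eqref{fro} becomes
\[
\HF=-\frac{\triangle_R}{2M}+\sum_{p\neq0}\omega_pb_p^\dagger b_p
+\sum_{p\neq0}\frac{|p|w_p}{\sqrt{\omega_p}}e^{-ipR}\big(b_p^\dagger+b_{-p}\big)
-\frac12\sum_{p\neq0}\big(p^2+v_p-\omega_p\big).
\]
These are the two expressions for $\HF$ given in \cite{MS}. We shall only use \eqref{fro}.

\subsection{Main results}

We write $e_0(H)\leq e_1(H)\leq\dots$ for the min-max values of an operator $H$. Throughout, $C$ stands for positive constants that depend only on $\|v\|_\infty$ and $\|w\|_\infty$.

\subsubsection{Theorem 1: the eigenvalues}

\begin{thm}\label{thm1}
Let Assumption~\ref{assum} hold, and let $N\geq2$ and $\xi\geq1$. If $e_i(H_N)-e_0(H_N)\leq\xi$, then
\begin{equation}\label{main}
\big|e_i(H_N)-\EH-e_i(\HF)\big|\leq C\,\xi^{3/2}N^{-1/2}.
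\end{equation}
\end{thm}

\begin{rem}
This is \cite[Theorem 1]{MS}. We deduce it from a statement with no energy window: for a suitable constant $\kappa$ and \emph{all} $i$,
\[
\Big|\big(e_i(H_N)-\EH+\kappa\big)^{-1/2}-\big(e_i(\HF)+\kappa\big)^{-1/2}\Big|\leq CN^{-1/2}.
\]
The power $\xi^{3/2}$ in \eqref{main} comes from the derivative of $t\mapsto t^{-1/2}$.
\end{rem}

\begin{rem}
The proof in \cite{MS}, which already simplifies that of \cite{Se11} when $w=0$, is the simplest earlier one we know of. It decomposes the pair interaction by condensate projections, passes through an intermediate Hamiltonian, and proves the upper and lower bounds separately. It needs a bound on $N_+^2$ for each of $H_N$ and $\HF$, as well as the Fock space localization estimate of \cite{LNSS}.

Here the pair interaction is kept as a sum of squares, so that only a one-body operator has to be expanded. We then compare the inverses of the two Hamiltonians, which gives both bounds at once. The difference of the Hamiltonians has size $N^{-1/2}(N_++1)^{3/2}$. We let $H_N$ absorb one power of $N_++1$ and $\HF$ the remaining half power, so no bound on $N_+^2$ in terms of $\HF$ is needed. The same half power disposes of the states with more than $N$ excitations, so no localization is needed either.
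\end{rem}

\begin{rem}
Several ingredients are borrowed. The map $U$ below is due to Lewin, Nam, Serfaty and Solovej \cite{LNSS}. Discarding the squares to control $N_+$ is the standard argument used in \cite{Se11,MS}. The use of density fluctuations as field variables goes back to Bogoliubov and Zubarev \cite{BZ}; see also \cite{MV}. Higher moments of $N_+$ are obtained by commuting powers of $N_+$ through the Hamiltonian in, for instance, \cite{BBCS} and \cite[Sec.~2]{NN}, and our proof of \eqref{second} is of this kind. Passing from estimates on forms to estimates on resolvents is a familiar device in spectral convergence \cite{Post,KR}. For the Bose gas, resolvents are expanded near a fixed eigenvalue in \cite{BPS}, with the convergence of eigenvalues as an input. All estimates that we need are proved below.
\end{rem}

\subsubsection{Theorem 2: the eigenvectors}

The space $\mathcal H_N$ has an orthonormal basis labeled by the occupation numbers $(n_p)_p$ of the plane waves, with $\sum_pn_p=N$. Since $n_0$ is determined by the other numbers, erasing it defines an isometry $\mathcal H_N\to\mathcal F_+$. Tensoring with the identity on the impurity space gives the unitary map of \cite{LNSS},
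\[
U:L^2(\T^d)\otimes\mathcal H_N\to\fH^{\leq N}:=\fH_0\oplus\dots\oplus\fH_N .
\]
Acting on basis vectors, one finds for $p,q\neq0$ that
\begin{equation}\label{rules}
Ua_p^\dagger a_qU^\dagger=a_p^\dagger a_q,\qquad Ua_p^\dagger a_0U^\dagger=a_p^\dagger\sqrt{N-N_+}.
\end{equation}

\begin{thm}\label{thm2}
Let Assumption~\ref{assum} hold.
\begin{enumerate}
\item The operators $H_N$ and $\HF$ have discrete spectrum.
\item Let $\mathbb P_i$ be the projection onto $\ker(\HF-e_i(\HF))$. Let $\gamma_i>0$ be the smaller of $1$ and the distance from $e_i(\HF)$ to the rest of the spectrum of $\HF$. If $\Psi_i$ is a normalized eigenvector of $H_N$ with eigenvalue $e_i(H_N)\leq e_0(H_N)+\xi$, where $\xi\geq1$, then
\begin{equation}\label{vectors}
0\leq 1-(U\Psi_i,\mathbb P_iU\Psi_i)\leq\frac{C\xi^3}{\gamma_i^2N}.
\end{equation}
In particular, $(U\Psi_i,\mathbb P_iU\Psi_i)\to1$ as $N\to\infty$, uniformly in any fixed window of excitation energies.
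\end{enumerate}
\end{thm}

\begin{rem}
Apart from the rate \eqref{vectors}, this is \cite[Theorem 2]{MS}.
\end{rem}

Section~\ref{sec:aux} contains three lemmas, and Section~\ref{sec:comp} the resolvent estimate. The theorems are deduced in Sections~\ref{sec:thm1} and~\ref{sec:thm2}. From now on we omit $U$ and regard $H_N$ as an operator on $\fH^{\leq N}$. As the potentials are bounded, its domain is $\cD\cap\fH^{\leq N}$.

\section{Auxiliary estimates}\label{sec:aux}

To a bounded real function $f$ of mean zero we associate a density fluctuation and a field operator,
\[
\rho(f)=\frac1{\sqrt N}\sum_{j=1}^Nf(x_j),\qquad
\phi(f)=a^\dagger(f)+a(f)=\sum_{p\neq0}f_p\big(a_p^\dagger+a_{-p}\big).
\]
We need them for $c_p(x)=\cos(px)$ and $s_p(x)=\sin(px)$ with $p\neq0$, and for $g(x)=w(x-R)-w_0$. In the last case the operators act at each fixed $R$, and all bounds are uniform in $R$. The addition formula for the cosine and the canonical commutation relations give
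\begin{align*}
\rho(c_p)^2+\rho(s_p)^2-1&=\frac2N\sum_{j<k}\cos\big(p(x_j-x_k)\big),\\
\phi(c_p)^2+\phi(s_p)^2-1&=a_p^\dagger a_p+a_{-p}^\dagger a_{-p}+a_p^\dagger a_{-p}^\dagger+a_pa_{-p}.
\end{align*}
By \eqref{summable}, we therefore have $H_N-\EH=K+V_N$ and $\HF=K+V$, where
\begin{align}
V_N&=\frac N{N-1}\sum_{p\neq0}\frac{v_p}2\Big(\rho(c_p)^2+\rho(s_p)^2-1\Big)+\rho(g),\label{VN}\\
V&=\sum_{p\neq0}\frac{v_p}2\Big(\phi(c_p)^2+\phi(s_p)^2-1\Big)+\phi(g).\label{V}
\end{align}

We estimate these operators one sector at a time. Let $\|Y\|_n$ be the norm of the restriction $Y:\fH_n\to\fH$. We say that $Y$ has \emph{width} $k$ if it maps each $\fH_n$ into $\bigoplus_{|m-n|\leq k}\fH_m$. The operators $\rho(f)$ and $V_N$ map $\fH^{\leq N}$ to itself and are defined only there. Expressions containing them are always applied to vectors in $\fH^{\leq N}$, and their norms $\|\cdot\|_n$ are taken for $n\leq N$. Finally, we set
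\[
\cN=N_++1 .
\]
The first lemma assembles bounds on sectors into a global bound.

\begin{lemma}\label{band}
Suppose that $Y$ has width $2$ and that $\|Y\|_n\leq L(n+1)^{r+1/2}$ on all sectors where $Y$ is defined. Then for every finite sum $\Psi=\sum_n\Psi_n$ of vectors $\Psi_n\in\fH_n$ from these sectors,
\[
\|\cN^{-1/2}Y\Psi\|\leq4L\|\cN^r\Psi\|.
\]
\end{lemma}

\begin{proof}
At most five of the vectors $Y\Psi_n$ have a component in any given sector. Also, $m+1\geq(n+1)/3$ whenever $m\geq0$ and $|m-n|\leq2$. Thus
\[
\|\cN^{-1/2}Y\Psi\|^2\leq5\sum_n\|\cN^{-1/2}Y\Psi_n\|^2\leq15L^2\sum_n(n+1)^{2r}\|\Psi_n\|^2.\qedhere
\]
\end{proof}

The second lemma contains the whole Bogoliubov approximation, which amounts to replacing $\rho$ by $\phi$.

\begin{lemma}\label{sectors}
Let $f$ be one of $c_p,s_p,g$. Then $\rho(f)$ and $\phi(f)$ have width $1$, while $V_N$ and $V$ have width $2$, and
\begin{gather}
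\|\rho(f)\|_n,\ \|\phi(f)\|_n\leq C(n+1)^{1/2},\qquad \|V_N\|_n,\ \|V\|_n\leq C(n+1),\label{size}\\
\|V_N-V\|_n\leq CN^{-1/2}(n+1)^{3/2}.\label{diff}
\end{gather}
\end{lemma}

\begin{proof}
Abbreviate $\rho=\rho(f)$ and $\phi=\phi(f)$. In second quantization, $\rho=N^{-1/2}\sum_{p,q}f_{p-q}a_p^\dagger a_q$. Since $f_0=0$, the rules \eqref{rules} give
\[
\rho-\phi=a^\dagger(f)\,\theta+\theta\,a(f)+N^{-1/2}\,d\Gamma(\mathcal Qf\mathcal Q),
\qquad \theta=\sqrt{1-N_+/N}-1 .
\]
Here $d\Gamma(\mathcal Qf\mathcal Q)$ acts on $\fH_n$ as the sum of $\mathcal Qf\mathcal Q$ over the $n$ excitations, and so has norm at most $n\|f\|_\infty$ there. This formula gives the claims about widths. On $\fH_n$, the operators $a(f)$ and $a^\dagger(f)$ have norm at most $\|f\|_2\sqrt{n+1}\leq\|f\|_\infty\sqrt{n+1}$. Moreover, $|\theta|\leq\sqrt{N_+/N}$. Hence
\begin{equation}\label{onebody}
\|\phi\|_n\leq C(n+1)^{1/2},\qquad\|\rho-\phi\|_n\leq CN^{-1/2}(n+1).
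\end{equation}
The bound on $\rho$ follows because $n\leq N$.

If $Z$ has width $1$, then $\|YZ\|_n\leq\|Z\|_n\sum_m\|Y\|_m$, where $m$ runs over those of the sectors $n-1,n,n+1$ that $Z$ reaches. Thus $\|\rho^2\|_n$ and $\|\phi^2\|_n$ are at most $C(n+1)$. In the same way, the identity $\rho^2-\phi^2=(\rho-\phi)\rho+\phi(\rho-\phi)$ on $\fH^{\leq N}$ gives
\[
\|\rho^2-\phi^2\|_n\leq CN^{-1/2}(n+1)^{3/2}.
\]
Insert these bounds and \eqref{onebody} in \eqref{VN} and \eqref{V}, and sum over $p$ using \eqref{summable}. Replacing $N/(N-1)$ by $1$ in \eqref{VN} costs at most $C(n+1)/N$, so we obtain \eqref{size} and \eqref{diff}.
\end{proof}

The third lemma controls the number of excitations by the energy.

\begin{lemma}\label{apriori}
There is a constant $\kappa>0$, depending only on $\|v\|_\infty$ and $\|w\|_\infty$, such that
\[
A:=H_N-\EH+\kappa\quad\text{on }\fH^{\leq N}\qquad\text{and}\qquad B:=\HF+\kappa\quad\text{on }\fH
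\]
satisfy, as quadratic forms,
\begin{equation}\label{first}
A\geq\tfrac12K+1\geq\cN,\qquad C(K+1)\geq B\geq\tfrac12K+1\geq\cN .
\end{equation}
Moreover, for all $\Psi$ in the domain of $A$,
\begin{equation}\label{second}
\|\cN\Psi\|\leq C\|A\Psi\| .
\end{equation}
\end{lemma}

\begin{proof}
Dropping the squares in \eqref{VN} and \eqref{V} gives $V_N\geq\rho(g)-C$ and $V\geq\phi(g)-C$. By \eqref{size} and Lemma~\ref{band} with $r=0$, the expectation of $\rho(g)$ or $\phi(g)$ in a vector $\Psi\in\cD$ has modulus at most
\[
C\|\cN^{1/2}\Psi\|\,\|\Psi\|\leq(\Psi,\cN\Psi)+C^2\|\Psi\|^2 .
\]
Since $N_+\leq\frac12K$, both $V_N$ and $V$ are bounded below by $-\frac12K-C$. This gives the lower bounds in \eqref{first} for large enough $\kappa$. Lemma~\ref{band} with $r=\frac12$ gives $V\leq C\cN$, and hence the upper bound. The inequalities extend from $\cD$ to the form domains by closure.

For \eqref{second}, note that $\cN^{1/2}$ commutes with $K$ and preserves the domain of $A$. On $\fH_n$ we have
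\[
[A,\cN^{1/2}]=\big(\sqrt{n+1}-\cN^{1/2}\big)V_N .
\]
As $|\sqrt{n+1}-\sqrt{m+1}|\leq2(n+1)^{-1/2}$ for $|m-n|\leq2$, \eqref{size} shows that $\|[A,\cN^{1/2}]\|_n\leq C(n+1)^{1/2}$. Using $A\geq\cN$ and then Lemma~\ref{band} with $r=0$, we get
\begin{align*}
\|\cN\Psi\|^2\leq(\cN^{1/2}\Psi,A\cN^{1/2}\Psi)
&=\big(\cN\Psi,\;A\Psi+\cN^{-1/2}[A,\cN^{1/2}]\Psi\big)\\
&\leq\|\cN\Psi\|\big(\|A\Psi\|+C\|\Psi\|\big).
\end{align*}
Finally, $\|\Psi\|\leq\|A\Psi\|$ because $A\geq1$.
\end{proof}

The operator $K$ is diagonal in the basis of impurity plane waves and occupation numbers, and only finitely many basis vectors have energy below any given level. By \eqref{first} and the min-max principle, $A$ and $B$ therefore have compact inverses. This proves the first part of Theorem~\ref{thm2}.

\section{Comparing the resolvents of $H_N$ and $\HF$}\label{sec:comp}

Let $\Pi$ be the projection of $\fH$ onto $\fH^{\leq N}$. Then $G:=A^{-1}\Pi$ is a compact non-negative operator on $\fH$. We show that it is an approximate inverse of $B$. The product $BG$ is defined on all of $\fH$, since the range of $G$ lies in $\cD$.

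\begin{proposition}\label{prop}
For all $N\geq2$,
\begin{equation}\label{key}
\delta:=\big\|B^{-1/2}(1-BG)\big\|\leq CN^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
We have $AG=\Pi$, and $A-B=V_N-V$ on the domain of $A$. Hence
\[
1-BG=(1-\Pi)+(V_N-V)G .
\]
Let $\Phi\in\fH$. Since $B\geq\cN$ implies $B^{-1}\leq\cN^{-1}$,
\begin{align*}
\|B^{-1/2}(1-BG)\Phi\|&\leq\|\cN^{-1/2}(1-\Pi)\Phi\|+\|\cN^{-1/2}(V_N-V)G\Phi\|\\
&\leq N^{-1/2}\|\Phi\|+CN^{-1/2}\|\cN G\Phi\| .
\end{align*}
For the last term we used \eqref{diff} and Lemma~\ref{band} with $r=1$. By \eqref{second}, $\|\cN G\Phi\|\leq C\|AG\Phi\|\leq C\|\Phi\|$.
\end{proof}

As $B\geq1$, the proposition includes norm resolvent convergence with a rate: $\|B^{-1}-G\|\leq CN^{-1/2}$.

\section{Proof of Theorem 1}\label{sec:thm1}

Put $\lambda=e_i(A)$ and $\mu=e_i(B)$, so that the left side of \eqref{main} is $|\lambda-\mu|$. For every unit vector $\Phi\in\fH$,
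\[
\Big|\|B^{-1/2}\Phi\|^2-\|G^{1/2}\Phi\|^2\Big|
=\Big|\big(B^{-1/2}\Phi,\,B^{-1/2}(1-BG)\Phi\big)\Big|\leq\delta\,\|B^{-1/2}\Phi\| .
\]
Dividing by $\|B^{-1/2}\Phi\|+\|G^{1/2}\Phi\|>0$ gives
\begin{equation}\label{norms}
\Big|\|B^{-1/2}\Phi\|-\|G^{1/2}\Phi\|\Big|\leq\delta .
\end{equation}
By the min-max principle, the $(i+1)$-th largest eigenvalue of a compact operator $S\geq0$ equals
\[
\max_{\dim X=i+1}\ \min_{\Phi\in X,\ \|\Phi\|=1}\|S\Phi\| .
\]
It is $\mu^{-1/2}$ for $S=B^{-1/2}$. It is $\lambda^{-1/2}$ for $S=G^{1/2}$, since $\fH^{\leq N}$ is infinite-dimensional. Thus \eqref{norms} yields, for all $i$,
\begin{equation}\label{roots}
\big|\lambda^{-1/2}-\mu^{-1/2}\big|\leq\delta .
\end{equation}

Now let $e_i(H_N)-e_0(H_N)\leq\xi$ with $\xi\geq1$. The constant trial function gives $e_0(H_N)\leq\EH$, so $\lambda\leq\xi+\kappa$. By \eqref{first}, $B\leq CA$ on the form domain of $A$, so $\mu\leq C\lambda$ by the min-max principle. Therefore
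\begin{equation}\label{window}
\max\{\lambda,\mu\}\leq C\xi .
\end{equation}
The mean value theorem for $t\mapsto t^{-1/2}$, together with \eqref{roots}, \eqref{window} and \eqref{key}, gives
\[
|\lambda-\mu|\leq2\delta\max\{\lambda,\mu\}^{3/2}\leq C\xi^{3/2}N^{-1/2},
\]
which is \eqref{main}.\qed

\section{Proof of Theorem 2}\label{sec:thm2}

Discreteness of the spectra was shown at the end of Section~\ref{sec:aux}. For the second part, keep $\lambda$ and $\mu$ as above. Since $G\Psi_i=\lambda^{-1}\Psi_i$, the definition of $\delta$ gives $\|B^{-1/2}(1-B/\lambda)\Psi_i\|\leq\delta$. For $t>0$,
\[
t^{-1/2}|1-t/\lambda|=\big(1+\sqrt{t/\lambda}\big)\big|t^{-1/2}-\lambda^{-1/2}\big|\geq\big|t^{-1/2}-\lambda^{-1/2}\big| .
\]
By the spectral theorem $\|(B^{-1/2}-\lambda^{-1/2})\Psi_i\|\leq\delta$, and then by \eqref{roots}
\[
\big\|(B^{-1/2}-\mu^{-1/2})\Psi_i\big\|\leq2\delta .
\]
If $t\neq\mu$ is an eigenvalue of $B$, the interval between $t$ and $\mu$ contains a subinterval of $(0,\mu+1]$ of length $\gamma_i$. Hence $|t^{-1/2}-\mu^{-1/2}|\geq\frac12\gamma_i(\mu+1)^{-3/2}$, and consequently
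\[
\|(1-\mathbb P_i)\Psi_i\|\leq4\delta\,\gamma_i^{-1}(\mu+1)^{3/2}.
\]
Squaring and using \eqref{key} and \eqref{window} proves \eqref{vectors}.

For the last assertion we may enlarge the fixed window so that $\xi\geq1$. By \eqref{window}, the indices $i$ that occur satisfy $e_i(B)\leq C\xi$, so they lie in a finite set independent of $N$. The numbers $\gamma_i$ have a positive minimum on this set, and the right side of \eqref{vectors} tends to zero uniformly.\qed

\end{document}
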